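\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ball}{B_1^\circ}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[State space geometry and jump behavior]{Affine processes have jumps of finite variation unless their state space can be sheared or stretched}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayerhofer (2012) proved that affine processes on positive semidefinite $d\times d$ matrices, $d>1$, have jumps of finite variation. This was later extended to irreducible symmetric cones. We decide the question for every closed state space in finite dimension. Jumps of infinite variation occur if and only if the state space is invariant under certain shears or stretches; for a convex set this means that it has a line or a half-line as a factor. The exceptional directions form a finite union of subspaces, and the distances of the jumps from this union are summable. We also obtain an exact criterion for Markov processes which are not affine. On $d\times d$ matrices, jump intensities which are polynomials of degree at most $k$ enforce finite variation precisely when $d>k$. Finally we give sharp bounds for matrices and for Hilbert-Schmidt operators.
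\end{abstract}

\maketitle

\section{Introduction}
Affine processes are the stochastically continuous Markov processes whose Fourier-Laplace transform depends on the initial state in an exponentially affine way. On any closed state space $D$ they are governed by an operator
\begin{align}\label{eq: gen}
\cA f(x)&=\tfrac12\tr\big(a(x)\nabla^2f(x)\big)+\langle b(x),\nabla f(x)\rangle-c(x)f(x)\\\nonumber
&\quad+\int\big(f(x+\xi)-f(x)-\langle\nabla f(x),\chi(\xi)\rangle\big)K(x,d\xi)
\end{align}
whose coefficients are affine in $x$ (\cite{ct,kst}). A priori, the jump kernel $K$ only integrates $\|\xi\|^2\wedge1$. If it integrates $\|\xi\|\wedge 1$, then the jumps are of finite variation and the truncation function $\chi$ is superfluous.

Whether this is automatic depends on $D$. On $\re_+=[0,\infty)$ it is not. By Kawazu and Watanabe \cite{KW}, the operator
\begin{equation}\label{eq: cb}
f\mapsto z\int_0^1\big(f(z+r)-f(z)-rf'(z)\big)\rho(dr),\qquad \rho(dr):=r^{-2}1_{(0,1]}(r)\,dr,
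\end{equation}
generates a conservative branching process, and $\int r\rho(dr)=\infty$ (we borrow this example from \cite{may}). The canonical state spaces $\re_+^m\times\re^n$ of Duffie, Filipovi\'c and Schachermayer \cite{dfs} behave likewise. For the cone $S_d^+$ of positive semidefinite matrices, $d\geq2$, Cuchiero, Filipovi\'c, Mayerhofer and Teichmann \cite{cfmt} conjectured that infinite variation is impossible, and Mayerhofer \cite[Theorem 3.2]{may} proved it. The strongest extension known to us is due to Cuchiero, Keller-Ressel, Mayerhofer and Teichmann \cite{ckmt} and covers the irreducible symmetric cones of dimension greater than two. For other proper cones, \cite{ckmt} controls the state-dependent jumps only in normal directions at boundary points. Jumps on compact state spaces are described by Kr\"uhner and Larsson \cite{kl}.

Our purpose is to settle the question for every closed set $D$, without assuming symmetry, convexity or interior points. Call a vector $e$ \emph{free} if, for some affine function $\ell\geq 0$ which is not identically zero on $D$, the maps
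\[
x\mapsto x+s\,\ell(x)e
\]
send $D$ into itself for all small $s$ of either sign. Theorem \ref{th: main} states that the free vectors form a finite union $E(D)$ of subspaces, that every affine process satisfies
\[
\int_{\|\xi\|\leq1}\dist(\xi,E(D))\,K(x,d\xi)<\infty,
\]
and that every line in $E(D)$ does carry jumps of infinite variation. A convex set therefore admits such jumps exactly when it has $\re$ or $\re_+$ as a factor (Corollary \ref{cor: solid}). The consequences for the paths are recorded in Theorem \ref{th: semi}.

The affine property turns out to be inessential. In Section \ref{sec: analytic}, drift and diffusion are arbitrary and the jump intensities range over any finite dimensional space of analytic functions. We again find a necessary and sufficient condition for finite variation (Theorem \ref{th: ruled}). If $D$ is the closure of its interior, we also show that our integrability condition cannot be improved (Theorem \ref{th: optimal}). On $S_d^+$, polynomial intensities of degree at most $k$ enforce finite variation if and only if $d>k$ (Corollary \ref{cor: degree}). The hypothesis $d>1$ of \cite{may} is the case $k=1$. Section \ref{sec: sharp} contains sharp quantitative versions of Mayerhofer's theorem, including one for $d=\infty$.

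We take from \cite{may} the idea of combining finitely many boundary conditions, but replace its computation in coordinates by a compactness argument. The boundary condition itself (Lemma \ref{lem: normal}) is known, see \cite{cfmt,ckmt} for cones and \cite{sv,aj} for jump-diffusions on closed sets. For cones, the bilinear forms in Step 2 of our proof are those which define Lyapunov-like transformations \cite{gt}. The functions $\ell_\xi$ of Step 1 are related to the jump counters of \cite{kl}.

\section{Notation and definition of the affine property}
Throughout, $V$ is a finite dimensional Euclidean space and $D\subset V$ is closed and nonempty. Without loss of generality the affine hull of $D$ is $V$. We put
\[
\ball:=\{\xi\in V\mid 0<\|\xi\|\leq1\},\qquad \chi(\xi):=\xi1_{\ball}(\xi).
\]
The linear part of an affine function $\ell$ is written $\ell'$. We call $D$ \emph{solid} if it is the closure of its interior, which is the case if $D$ is convex. For $x\in D$, the set $N(x)$ of \emph{inward normals} consists of all $u\in V$ for which there is $C\geq0$ with
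\begin{equation}\label{eq: normal}
\langle u,y-x\rangle+C\|y-x\|^2\geq0\quad\text{for all }y\in D.
\end{equation}

Let $X$ be a time-homogeneous, possibly non-conservative Markov process on $D$, with transition function $p_t(x,dy)$ and semigroup $(P_t)_{t\geq0}$. Let $\mathcal U$ be the set of $u\in V+iV$ such that $\operatorname{Re}\langle u,\cdot\rangle$ is bounded above on $D$.

\begin{definition}\label{def: affine}
$X$ is \emph{affine} if it is stochastically continuous and
\begin{equation}\label{eq: affine}
\int_De^{\langle u,y\rangle}p_t(x,dy)=\Phi(t,u)e^{\langle\psi(t,u),x\rangle},\qquad t\geq0,\ x\in D,\ u\in\mathcal U,
\end{equation}
for some functions $\Phi$ and $\psi$.\footnote{As in \cite{ct}, $\psi$ is required to be continuous where $\Phi\neq0$, on each set $\re_+\times\{u\mid\sup_D\operatorname{Re}\langle u,\cdot\rangle\leq k\}$. On proper cones this definition agrees with the one by Laplace transforms used in \cite{cfmt,may}, see \cite[Section 2]{ckmt}.}
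\end{definition}

\begin{definition}\label{def: levy}
$X$ is \emph{of L\'evy type} if for all $f\in C_c^\infty(V)$ and $x\in D$ the limit $\cA f(x)=\lim_{t\downarrow0}(P_tf(x)-f(x))/t$ exists and has the form \eqref{eq: gen}, where each $K(x,\cdot)$ is a measure on $V\setminus\{0\}$ which integrates $\|\xi\|^2\wedge1$. It has \emph{jumps of finite variation} if $\int_{\ball}\|\xi\|K(x,d\xi)<\infty$ for all $x\in D$.

Let $\cF$ be a finite dimensional space of real analytic functions on $V$ which contains the constants. We say that $X$ has \emph{intensities in $\cF$} if, for each Borel set $A$ bounded away from $0$, the function $K(\cdot,A)$ agrees on $D$ with an element of $\cF$.
\end{definition}

By $\cF_+$ we denote the set of $\ell\in\cF$ which are nonnegative and not identically zero on $D$.

We use the following results of Cuchiero and Teichmann \cite{ct} and of Keller-Ressel, Schachermayer and Teichmann \cite{kst}. Every affine process has a c\`adl\`ag version and is regular. Consequently (\cite[Proposition 3.3]{kst}), for $x\in D$ and $w\in V$,
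\begin{align}\label{eq: symbol}
&\lim_{t\downarrow0}\frac1t\Big(\int_De^{i\langle w,y-x\rangle}p_t(x,dy)-1\Big)=-\tfrac12\langle w,a(x)w\rangle+i\langle b(x),w\rangle-c(x)\\\nonumber
&\hspace{4cm}+\int\big(e^{i\langle w,\xi\rangle}-1-i\langle w,\chi(\xi)\rangle\big)K(x,d\xi),
\end{align}
with L\'evy-Khintchine parameters which are affine in $x$. If $X$ is conservative, it is a semimartingale with differential characteristics $(b(X),a(X),K(X,d\xi))$. By \eqref{eq: symbol} and Lemma \ref{lem: symbol}, an affine process is of L\'evy type, with intensities in the space of affine functions.

\section{Main Result and Proof}
The geometric object which governs the small jumps is the following.

\begin{definition}\label{def: free}
A vector $e\in V$ is \emph{free} if there are $\delta>0$ and an affine function $\ell$, nonnegative and not identically zero on $D$, such that
\[
x+s\,\ell(x)e\in D\quad\text{for all }x\in D,\ |s|<\delta.
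\]
The set of free vectors is denoted by $E(D)$.
\end{definition}
If $\ell'(e)=0$, these maps are shears (translations, if $\ell$ is constant). Otherwise they are stretches along $e$ which fix the hyperplane $\{\ell=0\}$.

\begin{theorem}\label{th: main}
Let $D$ be any closed state space.
\begin{enumerate}
\item[(i)] $E(D)$ is a finite union of linear subspaces, and every affine process on $D$ satisfies
\begin{equation}\label{eq: main}
\int_{\ball}\dist(\xi,E(D))\,K(x,d\xi)<\infty,\qquad x\in D.
\end{equation}
\item[(ii)] For each $e\in E(D)\setminus\{0\}$ there is a conservative affine process on $D$ whose jumps are multiples of $e$ and are not of finite variation.
\end{enumerate}
In particular, all affine processes on $D$ have jumps of finite variation if and only if $E(D)=\{0\}$. More generally, $\int_{\ball}|\langle u,\xi\rangle|K(x,d\xi)$ is finite for all affine processes and all $x\in D$ if and only if $u\perp E(D)$.
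\end{theorem}

\begin{proof}
With a view to Section \ref{sec: analytic}, we carry out Steps 1--3 for any process of L\'evy type with intensities in a space $\cF$ as in Definition \ref{def: levy}. For $\ell\in\cF_+$ let
\[
W_\ell:=\{e\in V\mid\langle u,e\rangle=0\text{ whenever }x\in D,\ \ell(x)>0,\ u\in N(x)\},
\]
and put $E(D,\cF):=\bigcup_{\ell\in\cF_+}W_\ell$. We call a pair $(\ell,\xi)\in\cF_+\times V$ \emph{compatible} if $x+\xi\in D$ for all $x\in D$ with $\ell(x)>0$.

\emph{Step 1: Disintegration of the kernel.} All these notions depend only on restrictions to $D$. Passing to a complement of the subspace of functions which vanish on $D$, we may thus assume that restriction to $D$ is injective on $\cF$. Then there are points $z_1,\dots,z_k\in D$ and a basis $g_1,\dots,g_k$ of $\cF$ with $g_i(z_j)=\delta_{ij}$. The set
\[
\cF_1:=\Big\{\ell\in\cF_+\ \Big|\ \sum_i\ell(z_i)=1\Big\}
\]
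is compact. Let $\nu:=\sum_iK(z_i,\cdot)$, let $h_i$ be the density of $K(z_i,\cdot)$ with respect to $\nu$, and put $\ell_\xi:=\sum_ih_i(\xi)g_i$. For $A$ bounded away from $0$ we have $K(x,A)=\sum_ig_i(x)K(z_i,A)$. Therefore
\begin{equation}\label{eq: disint}
K(x,d\xi)=\ell_\xi(x)\,\nu(d\xi),\qquad x\in D.
\end{equation}
Fix $x\in D$. For $\nu$-almost every $\xi$ we have $\ell_\xi(x)\geq0$ and, by Lemma \ref{lem: normal} below, $x+\xi\in D$ if $\ell_\xi(x)>0$. One null set serves for all $x$ in a countable dense subset of $D$. As $\ell_\xi$ is continuous and $D$ is closed, it serves for all $x\in D$. Hence
\begin{equation}\label{eq: compatible}
\ell_\xi\in\cF_1\text{ and }(\ell_\xi,\xi)\text{ is compatible, for $\nu$-almost every }\xi.
\end{equation}
In particular,
\begin{equation}\label{eq: dom}
K(x,\cdot)\leq\big(\max_{\ell\in\cF_1}\ell(x)\big)\,\nu,\qquad x\in D.
\end{equation}

\emph{Step 2: Finitely many boundary conditions.} Each pair $x\in D$, $u\in N(x)$ defines a bilinear form $(\ell,e)\mapsto\ell(x)\langle u,e\rangle$ on $\cF\times V$. The span of these forms is finite dimensional, so it is spanned by the forms of finitely many pairs $(x_j,u_j)$. Put
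\[
\Theta(\ell,\xi):=\sum_j\ell(x_j)\,|\langle u_j,\xi\rangle|,\qquad\ell\in\cF_+,\ \xi\in V.
\]
A vector $e$ lies in $W_\ell$ if and only if all the forms vanish at $(\ell,e)$. Thus
\begin{equation}\label{eq: W}
W_\ell=\{e\mid\Theta(\ell,e)=0\}=\{u_j\mid\ell(x_j)>0\}^\perp.
\end{equation}
So there are only finitely many distinct subspaces $W_\ell$. Moreover, by \eqref{eq: disint} and Lemma \ref{lem: normal},
\begin{equation}\label{eq: Theta}
\int_{\ball}\Theta(\ell_\xi,\xi)\,\nu(d\xi)=\sum_j\int_{\ball}|\langle u_j,\xi\rangle|\,K(x_j,d\xi)<\infty.
\end{equation}

\emph{Step 3: Compactness.} Let $\ell_0\in\cF_1$. By \eqref{eq: W}, $\Theta(\ell_0,\cdot)$ is a seminorm with kernel $W_{\ell_0}$. Hence $\dist(\xi,W_{\ell_0})\leq C_0\Theta(\ell_0,\xi)$ for some $C_0$ and all $\xi$. All $\ell$ in a neighborhood of $\ell_0$ in $\cF_1$ satisfy $\ell(x_j)\geq\ell_0(x_j)/2$ for every $j$; where $\ell_0(x_j)=0$ this holds because $\ell\geq0$ on $D$. For such $\ell$,
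\[
\dist(\xi,E(D,\cF))\leq\dist(\xi,W_{\ell_0})\leq2C_0\,\Theta(\ell,\xi),\qquad\xi\in V.
\]
Finitely many of these neighborhoods cover $\cF_1$. So $\dist(\xi,E(D,\cF))\leq C\,\Theta(\ell,\xi)$ on $\cF_1\times V$ for a single constant $C$, and \eqref{eq: compatible} and \eqref{eq: Theta} give
\begin{equation}\label{eq: key}
\int_{\ball}\dist(\xi,E(D,\cF))\,\nu(d\xi)<\infty.
\end{equation}
By \eqref{eq: dom}, the same holds with $K(x,\cdot)$ in place of $\nu$.

\emph{Step 4: Proof of (i).} Now let $\cF$ be the space of affine functions. It remains to show that $E(D,\cF)=E(D)$. Let $e$ be free, with associated function $\ell$. If $x\in D$ and $\ell(x)>0$, then $x+se\in D$ for small $|s|$. Inserting these points into \eqref{eq: normal} gives $e\perp N(x)$. So $e\in W_\ell$.

Conversely, let $e\in W_\ell$. We have $\ell(x+s\ell(x)e)=\ell(x)(1+s\ell'(e))$. Lemma \ref{lem: bony} and the closedness of $D$ therefore give
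\begin{equation}\label{eq: flow}
x+s\,\ell(x)e\in D\quad\text{whenever }x\in D,\ 1+s\ell'(e)\geq0,
\end{equation}
the case $\ell(x)=0$ being trivial. So $e$ is free.

\emph{Step 5: Proof of (ii).} Let $0\neq e\in W_\ell$. After changing the sign of $e$ and rescaling $\ell$, we have $\ell'(e)\in\{0,1\}$.

Suppose $\ell'(e)=0$. Let $L$ be the centered pure jump L\'evy process with L\'evy measure $\rho$, and write $\mathbb E[e^{vL_t}]=e^{t\Psi(v)}$. Put
\[
X_t:=x+L_{\ell(x)t}\,e.
\]
By \eqref{eq: flow}, $X$ stays in $D$. It is Markov since $\ell(X_t)=\ell(x)$, and it is affine since $\mathbb E[e^{\langle u,X_t\rangle}]=\exp(\langle u,x\rangle+t\ell(x)\Psi(\langle u,e\rangle))$.

Suppose $\ell'(e)=1$. Let $Z$ be the branching process \eqref{eq: cb} started at $\ell(x)$. It is absorbed at $0$, and $\mathbb E[e^{vZ_t}]=e^{\ell(x)\psi_0(t,v)}$ for $\operatorname{Re}v\leq0$. Put
\[
X_t:=x+(Z_t-\ell(x))\,e.
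\]
By \eqref{eq: flow}, $X$ stays in $D$. It is Markov since $\ell(X_t)=Z_t$ and $X_t-\ell(X_t)e$ is constant. As $D$ contains a half-line of direction $e$, each $u\in\mathcal U$ satisfies $\operatorname{Re}\langle u,e\rangle\leq0$. Hence
\[
\mathbb E[e^{\langle u,X_t\rangle}]=\exp\big(\langle u,x\rangle+\ell(x)(\psi_0(t,\langle u,e\rangle)-\langle u,e\rangle)\big),
\]
and $X$ is affine.

In both cases $K(x,\cdot)$ is the image of $\ell(x)\rho$ under $r\mapsto re$. So $\int_{\ball}|\langle u,\xi\rangle|K(x,d\xi)=\infty$ whenever $\ell(x)>0$ and $\langle u,e\rangle\neq0$. This proves (ii). The remaining assertions follow, because $|\langle u,\xi\rangle|\leq\|u\|\dist(\xi,E(D))$ for $u\perp E(D)$.
\end{proof}

It remains to supply the boundary condition on which Steps 1 and 2 rest.

\begin{lemma}\label{lem: normal}
Let $X$ be of L\'evy type and $x\in D$. Then $K(x,\cdot)$ is concentrated on $D-x$, and $\int_{\ball}|\langle u,\xi\rangle|K(x,d\xi)<\infty$ for all $u\in N(x)$. If \eqref{eq: normal} holds with $C=0$, this integral is at most $\langle b(x),u\rangle$.
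\end{lemma}
\begin{proof}
If $0\leq f\in C_c^\infty(V\setminus D)$, then $P_tf=0$, so $0=\cA f(x)=\int f(x+\xi)K(x,d\xi)$. This is the first claim.

Let $g(y)$ be the left side of \eqref{eq: normal}, so that $g(x+\xi)\geq0$ for $K(x,\cdot)$-almost every $\xi$. Let $\theta$ be smooth with $0\leq\theta\leq1$, equal to $1$ near $x$, and supported within distance $\varepsilon<1$ of $x$. The function $\theta g$ is nonnegative on $D$ and vanishes at $x$. Hence $\cA(\theta g)(x)\geq0$. As $\langle u,\xi\rangle=g(x+\xi)-C\|\xi\|^2$, this reads
\[
\int_{\ball}\big((1-\theta)g\big)(x+\xi)\,K(x,d\xi)\leq\langle b(x),u\rangle+C\tr a(x)+C\int_{\ball}\|\xi\|^2K(x,d\xi).
\]
Let $\varepsilon\downarrow0$, apply Fatou's lemma, and use $|\langle u,\xi\rangle|\leq g(x+\xi)+C\|\xi\|^2$.
\end{proof}

\subsection{Convex and solid state spaces}
We say that $D$ \emph{splits} if in suitable affine coordinates it equals $\re\times D'$ or $\re_+\times D'$, where $D'$ may be a point.

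\begin{corollary}\label{cor: solid}
\begin{enumerate}
\item[(i)] Let $D$ be solid. All affine processes on $D$ have jumps of finite variation if and only if $D$ does not split. In suitable affine coordinates $D=\re^n\times\re_+^m\times D_0$, where $D_0\subset\re^q$ does not split, and
\begin{equation}\label{eq: Esolid}
E(D)=\re^n\cup\bigcup_{j=1}^m(\re^n+\re e_j).
\end{equation}
Here $e_1,\dots,e_m$ are the unit vectors of the second factor.
\item[(ii)] Let $D$ be any closed set whose closed convex hull does not split. Then all affine processes on $D$ have jumps of finite variation.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $0\neq e\in W_\ell$ with $\ell'(e)\in\{0,1\}$. As $D$ is solid, $D\cap\{\ell>0\}$ is dense in $D$. If $\ell'(e)=0$, then \eqref{eq: flow} gives $D+\re e=D$. If $\ell'(e)=1$, it gives $x-\ell(x)e+\re_+e\subset D$ for all $x\in D$, that is, $D=(D\cap\{\ell=0\})+\re_+e$. So a solid set with a nonzero free vector splits. Factors of solid sets are solid, and induction yields the product form, with $E(D_0)=\{0\}$.

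Write points of $D$ as $(z,y,w)$. The vectors on the right side of \eqref{eq: Esolid} are free, with $\ell=1$ or $\ell=y_j$. Conversely, let $e=(e',e'',e''')$ be free with function $\ell$. Fix $(z,y)$ such that $\ell(z,y,\cdot)$ is not identically zero on $D_0$. This function shows that $e'''\in E(D_0)=\{0\}$. If $e''_j\neq0$, then $\ell$ must vanish on $D\cap\{y_j=0\}$, so $\ell$ is a multiple of $y_j$. This happens for at most one $j$, and \eqref{eq: Esolid} follows. Now apply Theorem \ref{th: main}.

(ii) The maps in Definition \ref{def: free} are affine, so they also preserve the closed convex hull, on which $\ell\geq0$. By (i), $E(D)=\{0\}$.
\end{proof}

\begin{remark}\rm
\begin{itemize}
\item Part (i) applies to every irreducible proper cone of dimension at least two, whether symmetric or not, and to products of such cones. Part (ii) applies to the non-convex Wishart state spaces $\{x\in S_d^+\mid\operatorname{rank}x\leq k\}$, $1\leq k<d$.
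\item For sets which are not solid, splitting is the wrong criterion. The set $\{(0,0)\}\cup(\{1\}\times\re)$ does not split, but $(0,1)$ is free.
\item Every finite union of subspaces $W_1,\dots,W_k$ occurs as $E(D)$. Let $D=\bigcup_j\{e_j\}\times W_j$, viewed in its affine hull, with $e_j$ the unit vectors of $\re^k$. A free vector is parallel to a segment in $D$, so it lies in some $\{0\}\times W_j$. Each such vector is free, with the $j$th coordinate as $\ell$.
\end{itemize}
\end{remark}

\subsection{The Semimartingale Decomposition}
Let $\pi$ be the orthogonal projection onto $E(D)^\perp$. It is the identity if $E(D)=\{0\}$.

\begin{theorem}\label{th: semi}
Let $X$ be a conservative c\`adl\`ag affine process on $D$, started at $x$, with continuous martingale part $X^c$. Almost surely, $\sum_{s\leq t}\dist(\Delta X_s,E(D))<\infty$ for all $t$, and
\[
\pi X_t=\pi x+\int_0^tb^\pi(X_s)\,ds+\pi X_t^c+\sum_{s\leq t}\pi\Delta X_s.
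\]
The sum converges absolutely, and $b^\pi(y):=\pi b(y)-\int\pi\chi(\xi)K(y,d\xi)$ is affine.
\end{theorem}
\begin{proof}
By \eqref{eq: dom}, $K(y,\cdot)\leq C(1+\|y\|)\nu$. The paths are locally bounded, so by \eqref{eq: key} the sum of $\dist(\Delta X_s,E(D))$ over the jumps in $\ball$ has a finite continuous compensator. It is therefore finite, and only finitely many other jumps occur up to time $t$. Since $\|\pi\xi\|\leq\dist(\xi,E(D))$, we may apply $\pi$ to the canonical representation \cite[Theorem II.2.34]{js} of $X$ and separate the jumps from their compensator.
\end{proof}

\section{Polynomial and analytic jump intensities}\label{sec: analytic}
Steps 1--3 above impose nothing on the way $a$, $b$ and $c$ depend on the state, and they allow any space $\cF$ as in Definition \ref{def: levy}. For general $\cF$, however, $E(D,\cF)\neq\{0\}$ does not imply that jumps of infinite variation exist. If $D=[0,1]$ and $\ell(x)=x(1-x)$, then $W_\ell=\re$, but no $\xi\neq 0$ is compatible with $\ell$. The correct condition also requires room for the jumps.

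\begin{definition}\label{def: ruling}
A vector $e\neq0$ is a \emph{ruling direction} of $(D,\cF)$ if there is $\ell\in\cF_+$ such that every $x\in D$ with $\ell(x)>0$ lies on a line $x+\re e\subset D$, or on a half-line $y+\re_+e\subset D$ with $\ell(y)=0$.
\end{definition}

\begin{theorem}\label{th: ruled}
Let $D$ be any closed state space. All processes of L\'evy type on $D$ with intensities in $\cF$ have jumps of finite variation if and only if $(D,\cF)$ has no ruling direction.
\end{theorem}

On solid state spaces we can list all the measures which occur. This shows that \eqref{eq: main} and \eqref{eq: key} are optimal there.

\begin{theorem}\label{th: optimal}
Let $D$ be solid and let $\lambda$ be a measure on $\ball$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a process of L\'evy type on $D$ with intensities in $\cF$ and a point $x_0\in D$ such that $K(x_0,\cdot)=\lambda$ on $\ball$.
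\item[(ii)] $D+\xi\subset D$ for $\lambda$-almost every $\xi$, and
\[
\int_{\ball}\big(\|\xi\|^2+\dist(\xi,E(D,\cF))\big)\,\lambda(d\xi)<\infty.
\]
\end{enumerate}
If $\cF$ is the space of affine functions, the process in (i) can be chosen affine.
\end{theorem}

For polynomial intensities, Theorem \ref{th: ruled} yields a threshold for the degree.

\begin{corollary}\label{cor: degree}
Let $D$ be convex and unbounded and contain no line. Suppose that an irreducible real polynomial $h$ of degree $r$ is positive on the interior of $D$ and vanishes on $\partial D$. Let $\cF$ be the space of polynomials of degree at most $k$. Then all processes of L\'evy type on $D$ with intensities in $\cF$ have jumps of finite variation if and only if $k<r$.

In particular, for $D=S_d^+$ this holds if and only if $k<d$.
\end{corollary}

\subsection{Proof of Theorem \ref{th: ruled}}
The condition on $(\ell,e)$ in Definition \ref{def: ruling} is equivalent to
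\begin{equation}\label{eq: ruled}
e\in W_\ell,\quad\text{and}\quad x+\re_+e\subset D\text{ for all $x\in D$ with }\ell(x)>0.
\end{equation}
Indeed, under Definition \ref{def: ruling} each such $x$ is an inner point of a half-line in $D$ of direction $e$, so $e\perp N(x)$. Conversely, under \eqref{eq: ruled} Lemma \ref{lem: bony} lets us move from $x$ in direction $-e$ inside $D$, either forever or until a zero of $\ell$ is reached.

Suppose that \eqref{eq: ruled} holds with $\|e\|=1$, and let $\lambda_1$ be the image of $\rho$ under $r\mapsto re$. Lemma \ref{lem: exist} provides a process with kernel $\ell(x)\lambda_1(d\xi)$. Its jumps are not of finite variation.

Now suppose that there is no ruling direction. We use the notation of Steps 1 and 2. By \eqref{eq: compatible}, \eqref{eq: dom} and \eqref{eq: Theta}, it suffices to find $\delta>0$ such that
\[
\Theta(\ell,\xi)\geq\delta\|\xi\|\quad\text{for all compatible $(\ell,\xi)$ with }\ell\in\cF_1,\ \|\xi\|\leq\delta.
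\]
If there is no such $\delta$, we find compatible pairs $(\ell_n,\xi_n)$ with
\[
\ell_n\to\ell\text{ in }\cF_1,\qquad 0\neq\xi_n\to0,\qquad e_n:=\xi_n/\|\xi_n\|\to e,\qquad\Theta(\ell_n,e_n)\to0.
\]
Then $\Theta(\ell,e)=0$, so $e\in W_\ell$. We obtain a contradiction by proving the second half of \eqref{eq: ruled}.

Fix $x\in D$ with $\ell(x)>0$, and fix $R>0$. By Lemma \ref{lem: bony}, $x+se\in D$ for $0\leq s\leq1/n$ if $n$ is large. Since $\ell_n\to\ell$ locally uniformly on $V$, there is a ball $O\subset V$ around $x$ on which $\ell_n>0$ for all large $n$. Let $J_n:=\lfloor R/\|\xi_n\|\rfloor$. For $j=0,\dots,J_n$, the line $x+j\xi_n+\re e$ contains the point
\[
x+j\|\xi_n\|(e_n-e),
\]
which is within distance $R\|e_n-e\|$ of $x$. So for large $n$ all these lines meet $O$, and none of the analytic functions
\[
s\mapsto\ell_n(x+se+j\xi_n),\qquad j=0,\dots,J_n,
\]
vanishes identically. Choose $s_n\in[0,1/n]$ which is a zero of none of them.

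We claim that $x+s_ne+j\xi_n\in D$ for $j=0,\dots,J_n$. This is true for $j=0$. If it is true for some $j<J_n$, then $\ell_n$ is nonnegative and nonzero at that point, and compatibility gives the claim for $j+1$. Taking $j=J_n$ and letting $n\to\infty$, we obtain $x+Re\in D$.\qed

\subsection{Proof of Theorem \ref{th: optimal}}
A nonzero analytic function does not vanish on an open set. Hence $D\cap\{\ell>0\}$ is dense in $D$ for each $\ell\in\cF_+$, and $(\ell,\xi)$ is compatible if and only if $D+\xi\subset D$. So (i) implies (ii), by \eqref{eq: compatible}, \eqref{eq: dom} and \eqref{eq: key}.

Assume (ii), and write $E(D,\cF)$ as a finite union $\bigcup_jW_{\ell_j}$. Choose an interior point $x_0$ at which all $\ell_j$ are positive, and normalize $\ell_j(x_0)=1$. Decompose $\lambda=\sum_j\lambda_j$, where $\lambda_j$ is concentrated on the set where $\dist(\xi,W_{\ell_j})=\dist(\xi,E(D,\cF))$. Lemma \ref{lem: exist} gives a process with kernel $\sum_j\ell_j(x)\lambda_j(d\xi)$. This proves (i).

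For the last assertion, write $D=\re^n\times\re_+^m\times D_0$ as in Corollary \ref{cor: solid}. Take $\ell_j$ proportional to $y_j$, or the single function $1$ if $m=0$, and use coordinate projections in \eqref{eq: construct}. Under $\lambda_j$, the $y$-components of $\xi$ are nonnegative. The components $y_i$, $i\neq j$, and $w$ are integrable and are not compensated. So by \cite[Theorem 2.7 and Lemma 9.2]{dfs}, the operator \eqref{eq: construct} generates a conservative affine process on the canonical state space $\re^n\times\re_+^m\times\re^q$. Its third component is its initial value $w$ plus the absolutely convergent sum of its jumps. Each of these jumps $\xi'''$ satisfies $D_0+\xi'''\subset D_0$. As $D_0$ is closed, $D$ is invariant.

We must still check \eqref{eq: affine} for all $u=(u',u'',u''')$ in the set $\mathcal U$ belonging to $D$. Such $u$ satisfy $\operatorname{Re}u'=0$ and $\operatorname{Re}u''\leq0$. They also satisfy $\operatorname{Re}\langle u''',\xi'''\rangle\leq0$, because $D_0+k\xi'''\subset D_0$ for all $k\in\mathbb N$. Hence $\operatorname{Re}\langle u,X_t\rangle\leq\operatorname{Re}\langle u''',w\rangle$ for every starting point in the canonical state space. For canonical affine processes with bounded jumps, finiteness of the exponential moments at $\operatorname{Re}u$ implies the transform formula at $u$, with exponents solving the Riccati equations (\cite{km}, see also \cite{sv}). This gives \eqref{eq: affine}.\qed

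\subsection{Proof of Corollary \ref{cor: degree}}
As $D$ is convex and unbounded, there is $e\neq0$ with $D+\re_+e\subset D$. A line of direction $e$ which meets $D$ does so in a half-line with endpoint on $\partial D$. If $k\geq r$, then $e$ is a ruling direction with $\ell=h$.

Conversely, let $e$ be a ruling direction with polynomial $\ell$. Let $x$ range over the nonempty open set of interior points where $\ell>0$. Then $D\cap(x+\re e)$ is a half-line $y+\re_+e$, and $h(y)=0$. Also $\ell(y)=0$, for otherwise Definition \ref{def: ruling}, applied at $y$, would prolong the half-line inside $D$.

Choose linear coordinates $(s,v)$ in which $e$ spans the $s$-axis. We have shown that $h(\cdot,v)$ and $\ell(\cdot,v)$ have a common root for all $v$ in a nonempty open set. Moreover $h$ depends on $s$, since $h(x)>0=h(y)$. Suppose that $h$ does not divide $\ell$. By Gauss's lemma the two are then coprime in $\re(v)[s]$, so $\alpha h+\beta\ell=\gamma$ for polynomials $\alpha,\beta$ and a nonzero polynomial $\gamma$ in $v$ alone. But $\gamma$ vanishes on an open set, a contradiction. So $h$ divides $\ell$, and $k\geq r$.

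For $S_d^+$ take $h=\det$, which is an irreducible polynomial of degree $d$ on the space $S_d$ of symmetric matrices.\qed

\begin{remark}\rm
Some restriction on the state dependence of $K$ is indispensable. On any cone, $X_t=e^{L_t}x$, with $L$ as in Step 5, is of L\'evy type and has jumps of infinite variation. Here the jump sizes depend on the state, and not only the intensities.
\end{remark}

\section{Sharp bounds for matrices and operators}\label{sec: sharp}
Compactness gives no constants. On $S_d^+$, with $\langle x,y\rangle=\tr(xy)$, we can instead average over all boundary conditions. For an affine process write $b(x)=b_0+B(x)$ and $K(x,d\xi)=m(d\xi)+\langle x,\mu(d\xi)\rangle$. Then $m\geq0$ and $\mu$ is $S_d^+$-valued. Let $I$ be the unit matrix, and let $\Tr$ denote the trace of a linear map on $S_d$.

\begin{theorem}\label{th: matrix}
Every affine process on $S_d^+$, $d\geq2$, satisfies
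\[
(d-1)\int_{\ball}\tr(\xi)\,\tr(\mu)(d\xi)\leq(d+1)\tr B(I)-2\Tr B.
\]
Equality holds for $\mu=Q\,\delta_Q$ and $B(x)=QxQ$, where $Q$ is an orthogonal projection of rank one.
\end{theorem}
\begin{proof}
Let $v,w\in\re^d$ be orthonormal. Apply Lemma \ref{lem: normal} with $x=tvv^\top$, $u=ww^\top$ and $C=0$, divide by $t$, and let $t\to\infty$. Writing $\mu(d\xi)=\eta(\xi)\tr(\mu)(d\xi)$, where $\eta\in S_d^+$ has trace one, we get
\begin{equation}\label{eq: vw}
\int_{\ball}(w^\top\xi w)(v^\top\eta(\xi)v)\,\tr(\mu)(d\xi)\leq\langle B(vv^\top),ww^\top\rangle.
\end{equation}
Now let $(v,w)$ be a uniformly distributed orthonormal pair. Then
\[
\mathbb E[ww^\top\mid v]=\frac{I-vv^\top}{d-1},\qquad\mathbb E[(v^\top\xi v)(v^\top\eta v)]=\frac{\tr\xi\tr\eta+2\langle\xi,\eta\rangle}{d(d+2)}.
\]
For $T(x)=\langle\eta,x\rangle\xi$ we have $\tr T(I)=\tr\xi\tr\eta$ and $\Tr T=\langle\xi,\eta\rangle$. It follows that
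\[
d(d-1)(d+2)\,\mathbb E\langle T(vv^\top),ww^\top\rangle=(d+1)\tr T(I)-2\Tr T.
\]
By linearity this holds for all linear maps $T$ on $S_d$. Take expectations in \eqref{eq: vw}, and use $\langle\xi,\eta\rangle\leq\tr\xi\tr\eta$ for $\xi,\eta\in S_d^+$. In the stated example both sides equal $d-1$.
\end{proof}

Let now $\mathcal H^+$ be the cone of positive self-adjoint Hilbert-Schmidt operators on a separable, infinite dimensional real Hilbert space. The affine processes of Cox, Karbach and Khedher \cite[Definition 2.3]{ckk} have a bounded linear drift $B$ and a linear jump kernel $M(x,d\xi)=\|\xi\|^{-2}\langle x,\mu(d\xi)\rangle$, where $\mu$ is an $\mathcal H^+$-valued measure on $\mathcal H^+\setminus\{0\}$. They are subject to
\begin{equation}\label{eq: ckk}
\int\langle\chi(\xi),u\rangle M(x,d\xi)\leq\langle B(x),u\rangle\quad\text{for $x,u\in\mathcal H^+$ with }\langle x,u\rangle=0.
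\end{equation}
Karbach \cite{kar} showed that the jumps may have infinite variation in norm, while the variation is finite in directions with finitely many nonzero coordinates. In fact it is finite in every direction.

\begin{theorem}\label{th: HS}
Condition \eqref{eq: ckk} implies
\[
\int\langle\chi(\xi),u\rangle M(x,d\xi)\leq4\,\|B\|\,\|x\|\,\|u\|\quad\text{for all }x,u\in\mathcal H^+,
\]
and the constant $4$ is optimal.
\end{theorem}
\begin{proof}
Let $(e_i)$ be an orthonormal basis and $\Pi_n$ the orthogonal projection onto the span of $e_1,\dots,e_n$. Let $T_ne_i=e_{n+i}$ for $i\leq n$, and $T_ne_i=0$ otherwise. The contractions $U_\pm:=(\Pi_n\pm T_n)/\sqrt2$ satisfy $U_+^*U_-=0$. So $x_n:=U_+xU_+^*$ and $u_n:=U_-uU_-^*$ are orthogonal elements of $\mathcal H^+$, and \eqref{eq: ckk} gives
\[
\int\langle\chi(\xi),u_n\rangle M(x_n,d\xi)\leq\|B\|\,\|x\|\,\|u\|.
\]
As $n\to\infty$, $U_\pm^*\to I/\sqrt2$ strongly. The bounded sequences $x_n$ and $u_n$ therefore converge weakly to $x/2$ and $u/2$. Thus the finite measures $\langle x_n,\mu\rangle$ converge setwise, and the nonnegative functions $\|\xi\|^{-2}\langle\chi(\xi),u_n\rangle$ converge pointwise. Fatou's lemma for setwise convergent measures (\cite[Chapter 11]{roy}) proves the bound.

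For optimality let $Q$ be an orthogonal projection of rank one, $\mu=Q\,\delta_Q$ and $B(x)=\frac14(I-2Q)x(I-2Q)$. If $x,u\in\mathcal H^+$ are orthogonal, then $xu=ux=0$, so $\langle B(x),u\rangle=\langle x,Q\rangle\langle Q,u\rangle$. Hence \eqref{eq: ckk} holds. As $\|B\|=1/4$, the bound is attained at $x=u=Q$.
\end{proof}

\begin{appendix}
\section{Generators of L\'evy type}
Both results of this appendix are obtained by standard methods.

\begin{lemma}\label{lem: symbol}
If \eqref{eq: symbol} holds, then $X$ is of L\'evy type with the same coefficients.
\end{lemma}
\begin{proof}
Fix $x\in D$ and $t_n\downarrow0$, and put $q_n(w):=t_n^{-1}(1-\int e^{i\langle w,y-x\rangle}p_{t_n}(x,dy))$. These functions are continuous and negative definite, so $|q_n|^{1/2}$ is even and subadditive (\cite[\S7]{bf}). They converge pointwise, so by Baire's theorem they are uniformly bounded on some ball. By evenness and subadditivity they are uniformly bounded near $0$, and then $|q_n(w)|\leq C(1+\|w\|^2)$ for all $n$ and $w$. Write $f\in C_c^\infty(V)$ as $f(y)=\int e^{i\langle w,y\rangle}g(w)\,dw$ with $g$ rapidly decreasing. By dominated convergence,
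\[
t_n^{-1}\big(P_{t_n}f(x)-f(x)\big)=-\int e^{i\langle w,x\rangle}q_n(w)g(w)\,dw
\]
tends to the right side of \eqref{eq: gen}.
\end{proof}

\begin{lemma}\label{lem: exist}
Let finitely many $\ell_j\in\cF_+$ and measures $\lambda_j$ on $\ball$ be given. Suppose that $\lambda_j$ integrates $\|\xi\|^2+\dist(\xi,W_{\ell_j})$, and that $(\ell_j,\xi)$ is compatible for $\lambda_j$-almost every $\xi$. Then there is a process of L\'evy type on $D$ with $K(x,d\xi)=\sum_j\ell_j(x)\lambda_j(d\xi)$.
\end{lemma}
\begin{proof}
Let $\pi_j$ be a linear projection onto $W_{\ell_j}$, and define
\begin{equation}\label{eq: construct}
\cA f(x):=\sum_j\ell_j(x)\int\big(f(x+\xi)-f(x)-\langle\nabla f(x),\pi_j\xi\rangle\big)\lambda_j(d\xi).
\end{equation}
Since $\lambda_j$ integrates $\|\xi-\pi_j\xi\|$, this operator has the form \eqref{eq: gen} and maps $C_c^\infty(V)$ into $C_c(V)$.

Suppose that $f$ attains its maximum over $D$ at $x$. By Taylor's formula $-\nabla f(x)\in N(x)$. If $\ell_j(x)>0$, then $\langle\nabla f(x),\pi_j\xi\rangle=0$ and $f(x+\xi)\leq f(x)$ for $\lambda_j$-almost every $\xi$. Hence $\cA f(x)\leq0$. Applied to $\pm f$, this shows that $\cA f=0$ on $D$ if $f=0$ on $D$. So $\cA$ is a densely defined operator on $C_0(D)$ which satisfies the positive maximum principle.

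By \cite[Theorem 4.5.4]{ek}, the martingale problem for such an operator has c\`adl\`ag solutions in the one-point compactification $D\cup\{\Delta\}$, for every initial law. By Krylov's selection theorem \cite[Theorem 4.5.19]{ek}, they can be chosen to form a strong Markov family. Kill this process at the first time $\zeta$ at which it or its left limit equals $\Delta$. Solutions of the martingale problem are quasi-left continuous (\cite[Theorem 4.3.12]{ek}), so $X_\zeta=\Delta$ if $\zeta<\infty$. The killed process therefore satisfies
\[
P_tf(x)-f(x)=\mathbb E_x\int_0^{t\wedge\zeta}\cA f(X_s)\,ds,\qquad x\in D.
\]
Divide by $t$, let $t\downarrow0$, and use the right continuity of the paths.
\end{proof}

\section{Segments orthogonal to all normals}
The next lemma is a local form of Bony's invariance theorem \cite{bony}, and we follow his argument.

\begin{lemma}\label{lem: bony}
Let $\ell\in\cF_+$, $e\in W_\ell$, and $x\in D$ with $\ell(x)>0$. Let $J$ be the connected component of $0$ in $\{s\in\re\mid\ell(x+se)>0\}$. Then $x+se\in D$ for all $s\in J$.
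\end{lemma}
\begin{proof}
The set of $s\in J$ with $x+se\in D$ is closed in $J$ and contains $0$. We show that it is a neighborhood of $0$. The same argument applies at each of its points, so it is open and equals $J$.

Let $y\in D$ be a nearest point to $z=x+se$. Then $\|y-x\|\leq2|s|\|e\|$, so $\ell(y)>0$ for small $|s|$. For $y'\in D$, the inequality $\|y'-z\|^2\geq\|y-z\|^2$ reads
\[
\langle y-z,y'-y\rangle+\tfrac12\|y'-y\|^2\geq0.
\]
Thus $y-z\in N(y)$, and $\langle y-z,e\rangle=0$. The function $\varphi(s):=\dist(x+se,D)^2$ therefore satisfies
\[
\varphi(s')\leq\|z+(s'-s)e-y\|^2=\varphi(s)+(s'-s)^2\|e\|^2
\]
for all $s,s'$ near $0$. Exchanging $s$ and $s'$, we see that $\varphi'=0$ near $0$. So $\varphi=\varphi(0)=0$ there.
\end{proof}
\end{appendix}

\end{document}
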